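\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\Eu}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A short proof of the Oler-type inequality\\ for totally separable translative packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a totally separable packing, every two members lie on opposite sides of a line that cuts into no member. Bezdek and L\'angi proved an analogue of Oler's inequality for such packings of $n$ translates of a plane convex domain. It bounds $n$ by the area and perimeter of a polygon containing the centers. We give a short, self-contained proof: we delete $n-1$ convex pieces from the polygon, and each deletion lowers a fixed combination of area and perimeter by at least one. Non-convex and degenerate polygons need no separate treatment. Finally, by reversing the deletions, we determine all cases of equality.
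\end{abstract}

\section{Introduction}\label{intro}

The aim of this note is to simplify the proof of a basic inequality on finite totally separable packings. The study of these packings goes back to G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FeFe}, who asked how densely congruent copies of a domain can be arranged if each pair must be separated by a line cutting none of them. For translates of a convex domain, Bezdek and L\'angi \cite{BL} answered this question, and finite versions of it, by means of an analogue of Oler's inequality \cite{Oler}. Later developments are surveyed in \cite{Survey}. We first fix the notation and recall Oler's result.

By a \emph{convex domain} we mean a compact convex subset of the Euclidean plane $\Eu^2$ that has interior points. A convex domain $K$ symmetric about the origin $o$ is the unit disk of a norm $|\cdot|_K$. The length of a polygonal curve $\Pi$ in this norm, with repeated parts counted repeatedly, is its \emph{Minkowski length} $M_K(\Pi)$. We write $|\cdot|$ for the Euclidean norm, and $\diamond(K)$ (resp., $\square(K)$) for a hexagon (resp., parallelogram) of least area containing $K$.

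Suppose that the translates of $K$ centered at the points of an $n$-element set $X$ form a \emph{packing}, that is, their interiors are disjoint. Oler proved that if a simple closed polygonal curve $\Pi$ with vertices in $X$ bounds a closed region $\Pi^*\supseteq X$, then
\[
\frac{\area(\Pi^*)}{\area(\diamond(K))}+\frac{M_K(\Pi)}{4}+1\ge n.
\]
Folkman and Graham \cite{FG} gave a simple proof in the Euclidean case using simplicial complexes, and their method was extended to all norms in \cite{GWZ}. Our way of measuring the perimeter of a set with one-dimensional parts is taken from these papers.

Bezdek and L\'angi showed that for totally separable packings $\diamond(K)$ may be replaced by $\square(K)$. Their proof, the only one we know of, is an induction on $n$. It cuts the polygon along the strip $L+K$ around a separating line $L$ and estimates the trapezoid that is lost. The two remaining polygons have vertices outside $X$, so the induction hypothesis does not apply to them. Each is therefore pulled tight around its points of $X$ by a rotating ray. One must then check that the new curve is of the required kind and, in two separate cases, that it has not become longer. This is written out in \cite{BL} when $L$ meets $\Pi$ in exactly two points, and the other positions of $L$ are stated to be similar.

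We keep the strip and the trapezoid estimate, both due to Bezdek and L\'angi, and dispense with the rest. The new observation is that a cut creates only convex corners, and convex corners need not belong to $X$. As long as a region is locally convex outside $X$, it meets every separating strip in convex pieces. This is an instance of the Tietze--Nakajima theorem \cite{Nakajima,Tietze}, and we include the usual shortest path argument for it. Thus nothing has to be repaired after a cut. Moreover, we delete only one piece at a time, so it does not matter how often $L$ meets $\Pi$.

Section~\ref{sec:proof} contains the whole proof of the inequality. In Section~\ref{sec:equality} we use the same argument to characterize equality, which was asked for in \cite[Problem~1]{BL} and again in \cite[Problem~4]{Survey}.

\section{A proof of the totally separable analogue of Oler's inequality}\label{sec:proof}

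The statement uses two notions, from \cite{FeFe} and \cite{BL}, respectively.

\begin{Definition}
A packing is \emph{totally separable} if each pair of its members has a separating line that meets the interior of no member.
\end{Definition}

\begin{Definition}
A closed polygonal curve $\Pi$ is \emph{permissible} if it is the vertex-by-vertex limit of simple closed polygonal curves $\Pi^k$. In this case $\Pi^*$ denotes the union of $\Pi$ and the limit of the interiors of the $\Pi^k$. Thus a point $z\notin\Pi$ belongs to $\Pi^*$ if and only if $\Pi^k$ encloses $z$ for all large $k$.
\end{Definition}

The following is Theorem~1 of \cite{BL}.

\begin{Theorem}[Bezdek and L\'angi]\label{thm:main}
Let $K$ be an $o$-symmetric convex domain, and let $X\subseteq\Eu^2$ be a set of $n$ points such that $\{x+K: x\in X\}$ is a totally separable packing. If $\Pi$ is a permissible closed polygonal curve with all vertices in $X$, and $X\subseteq\Pi^*$, then
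\begin{equation}\label{eq:main}
\frac{\area(\Pi^*)}{\area(\square(K))}+\frac{M_K(\Pi)}{4}+1\ge n.
\end{equation}
\end{Theorem}

\begin{Remark}
As noted in \cite{BL}, the theorem extends to every convex domain $K$, with length measured in the norm of $\frac12(K-K)$. Indeed, the two domains have the same width in every direction, so passing from one to the other affects neither $\area(\square(K))$ nor total separability.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta=\area(\square(K))$. A \emph{figure} is a finite union of compact convex polygons, which may be segments or points. For a figure $R$, let $\per(R)$ be the Minkowski length of its boundary, where a segment with the complement of $R$ on both sides is counted twice. Set
\[
F(R)=\frac{\area(R)}{\Delta}+\frac{\per(R)}{4}\ge 0 .
\]
Call $R$ \emph{good} if it contains $X$ and is locally convex outside $X$, that is, every point of $R\setminus X$ is the center of a disk $U$ for which $R\cap U$ is convex.

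First we check that $\Pi^*$ is a connected good figure with $\per(\Pi^*)\le M_K(\Pi)$. For $z\notin\Pi$ and large $k$, the curves $\Pi$ and $\Pi^k$ have the same winding number about $z$. So $\Pi^*$ consists of $\Pi$ and the components of $\Eu^2\setminus\Pi$ of odd winding number, and it is a connected figure. A segment of $\Pi$ with even winding number on both sides is traversed at least twice, whence $\per(\Pi^*)\le M_K(\Pi)$. All edges through a point of $\Pi\setminus X$ are collinear, because a transversal crossing would persist in the simple curves $\Pi^k$. Hence $\Pi^*$ meets a small disk about such a point in a diameter, a half disk or the whole disk, and $\Pi^*$ is good.

\begin{Lemma}\label{lem:delete}
If a good figure $R$ has fewer than $n$ components, then there is a good figure $R'$ with at most one more component such that $F(R')\le F(R)-1$.
\end{Lemma}

\begin{proof}
Some two points of $X$ are joined by a path in $R$. Let $L$ be a line separating the corresponding translates of $K$ and cutting no member of the packing. The open strip $S=L+\inter K$ contains no point of $X$, and the path crosses it. Hence one of the finitely many components of $R\cap S$, say $B$, reaches both boundary lines of $S$. We show that $R'=R\setminus B$ has the required properties.

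\emph{The piece $B$ is convex.} Any two points of $B$ are joined by a polygonal path in $R\cap S_0$ for some closed strip $S_0\subset S$. By compactness, there is a path between them in $R\cap S_0$ of least Euclidean length. Since $R\cap S_0$ is locally convex, this path is locally straight, so it is a segment. Thus $\cl B$ is a convex polygon, possibly a segment. It consists of $B$ and two \emph{bases} $I$ and $J$, which are segments or points, one on each boundary line of $S$.

\emph{The set $R'$ is a good figure with at most one more component.} If $C\subseteq R$ is convex, then $C\cap S$ is connected, so it lies in $B$ or misses $B$. Therefore
\begin{equation}\label{eq:cut}
C\setminus B=C\setminus S\qquad\text{or}\qquad C\setminus B=C .
\end{equation}
Applied to the polygons forming $R$, this shows that $R'$ is a figure. Applied to $C=R\cap U$, for a disk $U$ so small that $U\setminus S$ is convex, it shows that $R'$ is locally convex outside $X$. Clearly $X\subseteq R'$. Finally, $R=R'\cup\cl B$, and $\cl B$ meets $R'$ only in $I\cup J$, so it joins at most two components of $R'$.

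\emph{The value of $F$ drops by at least one.} Besides the bases, the boundary of $\cl B$ consists of two arcs crossing $S$, which coincide if $B$ is a segment. Let $\ell$ be the sum of the Minkowski lengths of these arcs, and $t$ that of the bases. Near each of its points $B$ coincides with $R$, so both arcs are counted in $\per(R)$. Deleting $B$ removes them and uncovers one side of each base. Thus
\[
\per(R)-\per(R')=\ell-t .
\]
Each arc passes through a point $z\in L$ and has both ends outside $z+\inter K$. So each has Minkowski length at least $2$, and $\ell\ge4$.

Let $w$ be the Euclidean width of $S$, and let $u\in\bd K$ be a vector parallel to $L$. The two supporting lines of $K$ parallel to $L$, together with two parallel supporting lines at $u$ and $-u$, bound a parallelogram of area $2|u|w$. Hence $2|u|w\ge\Delta$. As $\cl B$ contains the trapezoid spanned by its bases,
\begin{equation}\label{eq:trapezoid}
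\area(B)\ge\area(\conv(I\cup J))=\frac{t|u|w}{2}\ge\frac{t\Delta}{4}.
\end{equation}
Consequently,
\[
F(R)-F(R')=\frac{\area(B)}{\Delta}+\frac{\ell-t}{4}\ge\frac{\ell}{4}\ge1. \qedhere
\]
\end{proof}

Starting from $R_0=\Pi^*$, apply Lemma~\ref{lem:delete} repeatedly to obtain good figures $R_1,R_2,\ldots$. Since $R_k$ has at most $k+1$ components, this can be done $n-1$ times. Therefore
\begin{equation}\label{eq:chain}
\frac{\area(\Pi^*)}{\Delta}+\frac{M_K(\Pi)}{4}\ge F(R_0)\ge F(R_{n-1})+n-1\ge n-1,
\end{equation}
which is (\ref{eq:main}).
\end{proof}

\section{On the case of equality}\label{sec:equality}

We keep the notation of Section~\ref{sec:proof}. A \emph{complex} is a finite family of points, segments and convex polygons that contains the vertices and edges of its members, and in which any two members are disjoint or meet in a common face.

\begin{Definition}
A complex is \emph{tight} if its vertex set is $X$, all its edges have Minkowski length $2$, and each of its polygons is a parallelogram of area $\Delta$ or a triangle of area $\Delta/2$.
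\end{Definition}

\begin{Theorem}\label{thm:equality}
Under the hypotheses of Theorem~\ref{thm:main}, equality holds in (\ref{eq:main}) if and only if $\Pi^*$ is the union of a tight complex, $\Eu^2\setminus\Pi^*$ is connected, and $M_K(\Pi)=\per(\Pi^*)$.
\end{Theorem}

\begin{Remark}
For the Euclidean unit disk we have $\Delta=4$, so the polygons of a tight complex are squares of side $2$. This agrees with the examples in \cite{BL}. Triangles do occur for other domains, for instance when $K$ is a square.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose that $\Pi^*$ is the union of a tight complex with $e$ edges, $f_3$ triangles and $f_4$ parallelograms, and that its complement has $h$ bounded components. Then $\per(\Pi^*)=2(2e-3f_3-4f_4)$, and Euler's formula gives
\[
F(\Pi^*)=\frac{f_3}{2}+f_4+\frac{2e-3f_3-4f_4}{2}=e-f_3-f_4=n-1+h .
\]
So the three conditions are sufficient. Conversely, assume equality in (\ref{eq:main}). By (\ref{eq:chain}), $M_K(\Pi)=\per(\Pi^*)$ and $F(\Pi^*)=n-1$. In view of the last formula, it remains to show that $\Pi^*$ is the union of a tight complex. We prove this for $R_{n-1},R_{n-2},\ldots,R_0$ in turn.

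By (\ref{eq:chain}), $F(R_{n-1})=0$, so $R_{n-1}$ is finite. It contains $X$ and has at most $n$ components, and hence it equals $X$. Furthermore, every deletion lowers $F$ by exactly one, so it has $\ell=4$ and equality throughout (\ref{eq:trapezoid}). Thus at every step $\cl B=\conv(I\cup J)$ is a possibly degenerate trapezoid of area $t\Delta/4$, with legs of Minkowski length $2$. Consider a step $R'=R\setminus B$, and assume that $R'$ is the union of a tight complex.

We claim that each base is a vertex or a union of edges of this complex. Let $H$ be the boundary line of $S$ containing $I$, let $p\in I\setminus X$, and choose a small disk $U$ about $p$ such that $C=R\cap U$ is convex. Since $C$ contains a point $q\in B$, (\ref{eq:cut}) gives $R'\cap U=C\setminus S$, which lies on one side of $H$. As $p$ is not a vertex, it follows that $p$ is in the relative interior of an edge $E\subseteq H$. For every $p'\in E\cap U$ we have $(p',q]\subseteq C\cap S\subseteq B$, so $p'\in I$. Thus $p$ is not an endpoint of $I$. Hence the endpoints of $I$ are vertices and every point of $I\setminus X$ lies on an edge contained in $H$. This proves the claim for $I$, and likewise for $J$.

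Let $a_0,\ldots,a_i$ and $b_0,\ldots,b_j$ be the vertices on the two bases, listed in the same direction, where $i\le j$. Draw the segments $[a_s,b_s]$ for $0\le s\le i$ and $[a_i,b_s]$ for $i<s\le j$. The former are translates of a leg, so they have Minkowski length $2$. The latter have Minkowski length at most $2$ by the convexity of the norm, and at least $2$ because they cross $S$. If $i=j=0$, then $\cl B$ is a single new edge. Otherwise these segments cut $\cl B$ into parallelograms and triangles of a common height. Their areas are $\Delta$ and $\Delta/2$, respectively, because $\area(B)=t\Delta/4$. Since $\cl B\cap R'=I\cup J$, adding the new edges and polygons yields a tight complex with union $R$.
\end{proof}

\end{document}
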